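# Only Compliers: A Converse to the LATE Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

An independent, excluded, and monotone instrument identifies the average treatment effect among compliers. We prove a converse for arbitrary causal diagrams on finite-valued variables, with any pattern of unobserved confounding and any set of edges assumed monotone. Some nonnegatively weighted average of individual treatment effects is identified if and only if the confounding of the treatment can be removed or the diagram contains a monotone instrument. Instruments are defined in a generalized sense that can be checked in polynomial time, and each monotone one yields a Wald ratio. If both conditions fail, two observationally equivalent populations disagree on the average effect in every subpopulation defined by background variables and selection behavior. When the confounding cannot be removed, an identified average can put weight only on compliers. If in addition the outcome is binary and monotone and no mediator is observed, supercompliers are the only beneficiaries who can be counted.

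## 1 Introduction

Imbens and Angrist (1994) and Angrist, Imbens, and Rubin (1996) showed that independence, exclusion, and monotonicity identify the local average treatment effect (LATE), the average effect among compliers. Abadie (2003) showed how to describe those compliers. Comey, Eng, Leung, and Pei (2024) add monotonicity of the outcome and describe the supercompliers, the compliers who benefit from treatment. They also show that beneficiaries among always takers and never takers cannot be counted in their model. The focus on compliers has long been debated (Deaton 2010; Imbens 2010), and the usual defense is that the data identify nothing else.

To our knowledge, that defense has been established only within the instrumental variable model itself. A real study records many variables, and a researcher may know a good deal about which of them affect one another, which share unobserved causes, and which relationships are monotone. Could such knowledge reveal the average effect for some other subpopulation, perhaps with no instrument at all?

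This paper answers the question for every acyclic causal diagram. A simple pruning procedure removes all the confounding that the data allow us to remove. If it separates the treatment from the outcome equations, an average effect is identified directly. Otherwise, it leaves the treatment inside a confounded block. We show that some average effect is then identified if and only if a variable outside the block enters it, reaches the outcome equations inside the block only through the treatment, and moves the treatment monotonically. These are the three LATE conditions, imposed only inside the block. In that form they are both sufficient and necessary.

The result has three consequences. First, the failure of the criterion is complete: a single pair of observationally equivalent populations disagrees on all subpopulation effects at once. Second, when the treatment stays in the block, every identified average is supported on compliers. This remains true under any equation-by-equation restrictions that impose inequalities but no equalities. Third, the familiar graphical definition of a conditional instrument (Brito and Pearl 2002; Pearl 2009) is neither necessary nor sufficient for identifying a local effect.

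The closest work falls into two groups. Heckman and Pinto (2018), Navjeevan, Pinto, and Santos (2023), and Goff (2024) characterize what is identified under general restrictions on selection. They take a valid instrument as given, while its existence is our conclusion. In the graphical literature, complete identification results are available for population effects and counterfactual probabilities without shape restrictions (Tian and Pearl 2002; Huang and Valtorta 2006; Shpitser and Pearl 2008). Imbens (2020) stresses that this theory does not capture the LATE. Maiti, Plecko, and Bareinboim (2025) respond by adding monotonicity to diagrams, with an algorithm that derives formulas for a given query. Our criterion covers all weighted average effects simultaneously. The proof borrows the intrinsic sets of Richardson, Evans, Robins, and Shpitser (2023) and adapts a dimension argument of Evans (2018).

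## 2 Identification

### 2.1 Theoretical Framework

Let $V$ be a finite set of observed variables. Each takes finitely many real values, and at least two. A diagram on $V$ has directed edges, which form no cycle, and bidirected edges, which represent unobserved confounding. Each directed edge is positive, negative, or unsigned, as in VanderWeele and Robins (2010). The sign of a directed path is the product of its edge signs, and a path with an unsigned edge is unsigned.

For each variable $i$, an individual has a response function $R_i$ that maps values of the parents $\mathrm{pa}(i)$ to a value of $i$. Her observed values solve $V_i=R_i(V_{\mathrm{pa}(i)})$. We call $R=(R_i)_{i\in V}$ her *type*. In the diagram $Z\to D\to Y$, the pair $(R_D,R_Y)$ gives the 16 groups of Balke and Pearl (1997) and Comey et al. (2024).

Two sets of variables are *separated* if they are disjoint and no bidirected edge joins them. A set is *connected* if the bidirected edges among its members connect it. The *districts* of a set are its maximal connected subsets, and its *sinks* are its members with no child in the set.

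**Assumption 1 (Diagram).**

1. *Independence:* $R_A$ and $R_{A'}$ are independent whenever $A$ and $A'$ are separated.
2. *Monotonicity:* $R_i\in\mathcal R_i$, the set of functions that are nondecreasing in each parent with a positive edge and nonincreasing in each parent with a negative edge.
3. *Full Support:* every type in $\mathcal R=\prod_i\mathcal R_i$ has positive probability.

Exclusion restrictions are the missing directed edges. Full support provides overlap and prevents our counterexamples from relying on irrelevant instruments. A parameter is *identified* if it takes the same value at any two distributions of $R$ that satisfy Assumption 1 and generate the same distribution of $V$. Our counterexamples use one independent latent variable per bidirected edge, so the results also hold in that narrower model.

Let $D\in\{0,1\}$ be the treatment and let the outcome $Y$ be a descendant of $D$. Let $M$ contain the variables other than $D$ on directed paths from $D$ to $Y$. Thus $M$ consists of $Y$ and any observed mediators. Let $X$ contain the parents of members of $M$ that lie outside $M\cup\{D\}$. Treatment does not affect $X$.

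Write $Y(d,x)$ for the outcome when $D$ and $X$ are set to $d$ and $x$, and define
$$\tau_x=Y(1,x)-Y(0,x).$$
The usual individual effect $Y_1-Y_0$ is $\tau_x$ evaluated at the individual's own $X$.

A *weighted average effect* is a parameter
$$\theta=\frac{E\left[\sum_x w_x\tau_x\right]}{E\left[\sum_x w_x\right]},\tag{1}$$
where the $w_x$ are nonnegative functions of $R_{V\setminus M}$, not all zero. A *group* $G$ is a nonempty set of values of $R_{V\setminus M}$. Both $E[\tau_x\mid G]$ and $E[Y_1-Y_0\mid G]$ have the form (1), the latter with $w_x=1_G1_{[X=x]}$. The class includes the average effect, the effect on the treated, effects conditional on covariates, and the effect in any principal stratum of selection behavior.

### 2.2 Instruments Are Necessary and Sufficient

For $S\subseteq V$ and a configuration $v$ of the variables, let
$$f_{S,v}=\prod_{i\in S}1_{[R_i(v_{\mathrm{pa}(i)})=v_i]},\qquad Q_S(v)=E[f_{S,v}].$$
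So $Q_S(v)$ is the probability that $S$ takes the values $v_S$ when all other variables are held at $v$. Starting from $V$, allow two operations: deleting a sink, and passing to a district. The nonempty connected sets obtainable in this way are called *intrinsic*.

**Lemma 1.** *(a) If $S$ is intrinsic, then $Q_S$ is identified, and every parent of $S$ outside $S$ is separated from $S$. (b) There is a smallest set $L\supseteq M$ whose districts are all intrinsic. It can be computed in polynomial time, and each of its members has a directed path to $M$ inside its own district. If $M=\{Y\}$, then $L$ is connected.*

Proofs are collected in the Appendix. The identification of $Q_S$ is due to Tian and Pearl (2002).

Call the treatment *endogenous* if $D\in L$. In that case, let the *block* $B$ be the district of $L$ containing $D$, and let $J=B\setminus M$.

**Definition.** A variable $Z\notin B$ with a child in $B$ is an *instrument* if every directed path from $Z$ to $M$ whose nodes after $Z$ lie in $B$ passes through $D$. The instrument is *monotone* if the paths from $Z$ to $D$ through $J$ are all positive or all negative.

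Both properties can be checked by graph searches. Neither depends on how many values the variables take. Our main result follows.

**Proposition 1.** *Under Assumption 1, the following are equivalent:*

*(i) Some weighted average effect is identified.*

*(ii) The treatment is not endogenous, or there is a monotone instrument.*

*If (ii) holds and $L$ is connected, as it is when no mediator is observed, then $E[Y_1-Y_0\mid G]$ is identified for some group $G$.*

*If (ii) fails, there are two distributions that satisfy Assumption 1 and generate the same distribution of $V$, yet give different values to $E[Y_1-Y_0\mid G]$ and to $E[\tau_x\mid G]$ for every group $G$ and every $x$.*

We establish Proposition 1 in three parts. The first gives the identifying formulas.

For an instrument $Z$, let $J_Z$ contain the members of $J$ reachable from $Z$ by directed paths through $J$. By Lemma 1(b), $D\in J_Z$. Let $D(z,v)$ be the treatment produced by the equations in $J_Z$ when $Z$ is set to $z$ and all remaining variables are held at $v$. We write $v[\cdot]$ for $v$ with the indicated entries replaced.

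**Proposition 2.** *Under Assumption 1, fix a configuration $v$ and let $x=v_X$.*

*(a) If $D$ is not endogenous, then for $G=\{f_{L\setminus M,v}=1\}$,*
$$E[\tau_x\mid G]=\frac{\sum_m m_Y\{Q_L(v[1,m])-Q_L(v[0,m])\}}{\sum_m Q_L(v[0,m])},$$
*where $m$ ranges over values of $M$ and $v[d,m]$ replaces the entries for $D$ and $M$.*

*(b) If $Z$ is a monotone instrument and $z\ne z'$, then for*
$$G=\{f_{L\setminus(M\cup J_Z),v}=1,\ D(z,v)\ne D(z',v)\}$$
*we have*
$$E[\tau_x\mid G]=\frac{\mu_Y(z')-\mu_Y(z)}{\mu_D(z')-\mu_D(z)}.\tag{2}$$
*Here $\mu_i(z)=\sum_s s_i\,Q_B(v[z,s])\,Q_{L\setminus B}(v[s_D,s_M])$, and $s$ ranges over values of $J_Z\cup M$.*

*In both cases $G$ is nonempty and the right-hand side is identified.*

The second part shows that identified weights can be built only from instruments. A *complier contrast* is a function of $R_J$ of the form
$$f_{J\setminus J_Z,v}\,\{D(z',v)-D(z,v)\},\tag{3}$$
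where $Z$ is an instrument. A type is a *complier* if some contrast is nonzero at that type.

**Proposition 3.** *Under Assumption 1, suppose $D$ is endogenous and (1) is identified. For every $x$ and every value of the response functions outside $J$, the weight $w_x$ is a linear combination of complier contrasts. In particular, only compliers receive weight, and an instrument exists.*

**Remark 1 (The Three LATE Conditions).** By Lemma 1(a), the response function of an instrument is independent of those in the block. Its realized value need not be, since its parents may be confounded with the block. Exclusion and monotonicity are required only along paths inside the block. Formula (2) corrects for all the other paths.

**Remark 2 (Estimation).** The estimands in Proposition 2 are rational functions of observed cell probabilities with nonzero denominators. Under random sampling, their sample analogs are asymptotically normal by the delta method.

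### 2.3 The Monotonicity Assumption

The third part shows that non-monotone instruments cannot be combined to produce nonnegative weights, however many of them there are.

**Proposition 4.** *If a linear combination of complier contrasts is nonnegative on $\mathcal R$ and not identically zero, then some instrument is monotone.*

One may ask whether other shape restrictions could replace an instrument. Call a set $\mathcal R_i$ of response functions *rich* if the kernels $k(s\mid a)=\Pr(R_i(a)=s)$ that it can generate have nonempty interior among all kernels. A rich restriction imposes inequalities on the kernel but no equalities.

Monotonicity with respect to any partial order on parent values is rich (Lemma 2). This covers Assumption 1.2, monotonicity whose known direction varies with covariates, and the partial monotonicity of Mogstad, Torgovitsky, and Walters (2021) with known directions. We prove Proposition 3 for arbitrary rich sets $\mathcal R_i$, so no such restriction can substitute for an instrument.

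**Remark 3 (Scope).** The negative results do not cover equality restrictions, such as constant effects or one-sided noncompliance, or restrictions on latent variables. The weights in (1) are fixed functions of type that do not involve the equations in $M$. The last statement of Proposition 1 also rules out groups chosen after seeing the distribution of the data, but we make no claim about general data-dependent weights. When $L$ is disconnected, the positive result concerns effects with $X$ held fixed.

## 3 Relationship to Supercompliers

Suppose now that $Y\in\{0,1\}$, that $M=\{Y\}$, and that the edge $D\to Y$ is positive. The last condition is the outcome monotonicity of Comey et al. (2024). The numerator of (2) is then, up to sign, the population share of individuals in $G$ with $\tau_x=1$.

Consider a randomized $Z$ and a characteristic $X$ that affects, and is confounded with, both $D$ and $Y$. Then $B=\{X,D,Y\}$, and the numerator is
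$$E[Y1_{[X=x]}\mid Z=1]-E[Y1_{[X=x]}\mid Z=0].$$
This is the share of the population that has $X=x$ and is a supercomplier, which recovers their identification result.

The next proposition gives its converse. Here a set of beneficiaries may be defined by any response functions, including that of the outcome.

**Proposition 5.** *In this setting, suppose Assumption 1 holds and $D$ is endogenous. Let $\Gamma\subseteq\mathcal R$ be a nonempty set of types, all with $Y_1>Y_0$. If $\Pr(R\in\Gamma)$ is identified, then there is a monotone instrument, and every member of $\Gamma$ is a complier and hence a supercomplier.*

## 4 Applications

We apply the criterion to three diagrams. In each, $Z$ is binary, $Z\to D$ is positive, and both $D\to Y$ and $D\leftrightarrow Y$ are present.

### 4.1 An Offer with a Side Effect

A randomized training offer $Z$ and training $D$ both affect job search assistance $S$, which affects earnings $Y$. There are no further bidirected edges. Conventional exclusion fails because of the path $Z\to S\to Y$.

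Here $L$ has districts $\{S\}$ and $B=\{D,Y\}$. The offending path leaves the block, so $Z$ is a monotone instrument. With $X=\{Z\}$ held at $x$ in the equation for $S$, formula (2) uses $\mu_D(z)=E[D\mid Z=z]$ and
$$\mu_Y(z)=\sum_{d,s}\Pr(S=s\mid Z=x,D=d)\Pr(D=d\mid Z=z)\,E[Y\mid Z=z,D=d,S=s].$$
Averaging over $x$ with weights $\Pr(Z=x)$ gives the ordinary LATE. The numerator is a path-specific effect of the kind studied by Shpitser (2013).

### 4.2 An Instrument with No Valid Controls

Add $W\to S\to Z$, $S\to Y$, $W\leftrightarrow Z$, and $W\leftrightarrow Y$ to the basic diagram. This is a variant of Pearl's "napkin" diagram. Blocking $Z\leftarrow S\to Y$ requires controlling for $S$, which opens $Z\leftrightarrow W\leftrightarrow Y$. Both $W$ and $S$ are adjacent to $Y$. No variable is therefore a conditional instrument.

Yet $B=\{D,Y\}$, and $Z$ is a monotone instrument in our sense. Formula (2) applies with
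$$Q_B=\frac{\sum_w\Pr(w)\Pr(z,d,y\mid w,s)}{\sum_w\Pr(w)\Pr(z\mid w,s)}.$$

### 4.3 A Conventional Instrument That Identifies Nothing

Instead add a positive edge $W\to D$, together with $Z\leftrightarrow W$ and $W\leftrightarrow Y$. Now $Z$ passes the conventional graphical test. It is excluded, it moves treatment monotonically, and it is independent of $(R_D,R_Y)$.

But $B=\{Z,W,D,Y\}$, so there is no instrument in our sense. By Proposition 1, no group has an identified average effect.

## 5 Conclusion

We have characterized the signed causal diagrams in which some weighted average treatment effect is identified. If the confounding of the treatment cannot be removed, identification requires an instrument that satisfies versions of the three LATE conditions, and the resulting average concerns only compliers. A polynomial-time procedure finds all such instruments or shows that none exists. Extending the converse to continuous variables and to equality restrictions remains open.

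# Appendix

## A.1 Preliminaries and Proof of Lemma 1

Write $e_i(a,s)=1_{[R_i(a)=s]}$.

**Lemma 2.** *(a) For any partial order on parent values, the order-preserving response functions form a rich set. (b) Suppose $\mathcal R_i$ is rich and $h(a,s)$ is an array whose sum over $s$ does not depend on $a$. Then some linear functional $\Lambda_i$ on functions of $R_i$ satisfies $\Lambda_ie_i(a,s)=h(a,s)$ for all $a,s$. In particular, $\Lambda_i1=\sum_sh(a,s)$.*

**Proof.** Call a kernel monotone if $k(\cdot\mid a)$ increases in first-order stochastic dominance along the partial order. Evaluating its quantile functions at a common uniform variable gives a random order-preserving function with that kernel. The positive kernels that satisfy all nontrivial dominance inequalities strictly form an open set. It is nonempty, since we can let upper tail probabilities increase slightly along a linear extension of the order. This proves (a).

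The arrays for which $\Lambda_i$ exists form a linear space. It contains every kernel generated by $\mathcal R_i$, because expectations are linear functionals. An open set of kernels spans all arrays with constant sum, which proves (b). *QED.*

We also use the following *wiring* construction. Fix a directed path from $Z$ to $D$ and a threshold $t$. Call $Z$ high if $z\ge t$, and call a later node high if it takes its largest value. Let each node after $Z$ take its largest or smallest value according to whether its predecessor is high. It preserves the state across a positive edge, reverses it across a negative edge, and does either across an unsigned edge. These functions satisfy Assumption 1.2. They can produce $D=1_{[z\ge t]}$ if the path is positive or unsigned, and $D=1_{[z<t]}$ if it is negative or unsigned.

**Proof of Lemma 1.** The function $Q_V$ is the observed distribution, and all $Q_S$ are positive by full support. Suppose $Q_S$ is identified. If $h$ is a sink of $S$, summing over $v_h$ gives $Q_{S\setminus\{h\}}$. Order $S$ topologically, and let $S_k$ contain its first $k$ members. Each $Q_{S_k}$ is then identified. By independence, $Q_{S_k}=\prod_CQ_{C\cap S_k}$ over the districts $C$ of $S$. Hence $Q_C$ is the product of $Q_{S_k}/Q_{S_{k-1}}$ over the positions $k$ occupied by members of $C$. Both operations therefore preserve identification.

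For a nonempty connected $C$, let $\langle C\rangle$ be the union of all connected supersets of $C$ in which every member has a directed path to $C$ inside the superset. The union has the same properties.

Every intrinsic set containing $C$ contains $\langle C\rangle$. Indeed, consider the sequence of operations that produces it. While the current set contains $\langle C\rangle$, no member of $\langle C\rangle\setminus C$ is a sink, and the district containing $C$ contains $\langle C\rangle$.

Conversely, start from $V$, and keep deleting sinks outside $C$ and passing to the district of $C$. When neither step changes the set, it is connected and every member has a path to $C$ inside it. It therefore equals $\langle C\rangle$. So $\langle C\rangle$ is the smallest intrinsic set containing $C$, and it is computable in polynomial time.

If $S$ is intrinsic, then $\langle S\rangle=S$. An outside parent joined to $S$ by a bidirected edge would belong to $\langle S\rangle$, so there is none. This completes (a).

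For (b), start from $M$ and repeatedly replace the current set by the union of $\langle C\rangle$ over its districts $C$. The sets increase, so they stabilize within $|V|$ rounds at a set $L$ with intrinsic districts. By induction, each iterate lies in every superset of $M$ with intrinsic districts. Also by induction, each member has a path to $M$ inside its own district. If $M=\{Y\}$, then $L=\langle\{Y\}\rangle$. *QED.*

## A.2 Proof of Proposition 2

Every member of $L$ has a directed path to $Y$. Hence no member of $L\setminus M$ has a parent in $M\cup\{D\}$. The equations in $M$ have a unique solution, so
$$Y(d,x)=\sum_m m_Yf_{M,v[d,m]},\qquad 1=\sum_mf_{M,v[d,m]}.\tag{A1}$$
For (a), multiply by $f_{L\setminus M,v}$ and take expectations. The function $Q_L$ is identified as the product of the functions for its districts. The group is nonempty because constant response functions are admissible.

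For (b), put $f=f_{L\setminus(M\cup J_Z),v}$. Because $Z$ is an instrument, the only member of $J_Z\cup\{Z\}$ that is a parent of $B\cap M$ is $D$. No member of $J\setminus J_Z$ has a parent in $J_Z\cup\{Z\}$. Consequently,
$$f_{B,v[z,s]}\,f_{L\setminus B,v[s_D,s_M]}=f\cdot f_{J_Z,v[z,s]}\cdot f_{M,v[s_D,s_M]}.$$
Multiply by $s_D$ or $s_Y$, sum over $s$, and take expectations. Since $B$ and $L\setminus B$ are separated,
$$\mu_D(z)=E[f\,D(z,v)],\qquad \mu_Y(z)=E[f\,Y(D(z,v),x)].$$
Thus the right-hand side of (2) equals
$$\frac{E[f\{D(z',v)-D(z,v)\}\tau_x]}{E[f\{D(z',v)-D(z,v)\}]}.$$

Each $i\in J_Z$ has a path to $M$ inside $B$. Because $Z$ is an instrument, that path passes through $D$. So $i$ lies on a path from $Z$ to $D$ through $J$. Since $Z$ is monotone, all paths from $Z$ to $i$ through $J$ have a common sign. Induction in topological order shows that $i$ is monotone in $z$ in the direction of that sign. Hence $D(z',v)-D(z,v)$ has the same weak sign for all types, and the ratio equals $E[\tau_x\mid G]$.

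Finally, wiring a path with a threshold between $z$ and $z'$, and using constant functions elsewhere, shows that $G$ is nonempty. *QED.*

## A.3 A Necessary Condition for Identification

In this subsection and the next, the $\mathcal R_i$ may be any rich sets.

Let $U$ be a set whose districts are all intrinsic. An *observable product on $U$* is a function $\prod_Sf_{S,v^S}$, taken over the districts $S$ of $U$. Each district may use its own configuration $v^S$.

Let $\varphi$ and $\psi\ge0$ be nonzero functions on $\mathcal R$. We say that $(\varphi,\psi)$ *factors* if, for some $A\subseteq V$,
$$\varphi=\chi\varphi',\qquad\psi=\chi\psi',\tag{A2}$$
where $\chi$ is a function of $R_A$, $\psi'$ is a function of $R_{V\setminus A}$, and $\varphi'$ is a linear combination of observable products on subsets of $V\setminus A$.

**Lemma 3.** *Given finitely many pairs that do not factor, there are two distributions that satisfy Assumption 1, generate the same distribution of $V$, and give different values to $E[\varphi]/E[\psi]$ for every pair.*

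Steps 1 to 3 below adapt the parameterizations of Drton and Richardson (2008) and Evans and Richardson (2019), and the dimension argument of Evans (2018), to distributions of types.

**Proof.** *Step 1: a basis.* For $C\subseteq V$, let $T_C$ be the span of the products $\prod_{i\in C}g_i(R_i)$, where each $g_i$ has mean zero under the uniform distribution on $\mathcal R_i$. The functions of $R_C$ form the orthogonal sum of the spaces $T_{C'}$ with $C'\subseteq C$. Call the component in $T_C$ the *top part*.

For intrinsic $S$, call $f_{S,v}$ *basic* if $v$ gives no sink of $S$ its smallest value. We claim that the distinct basic functions for $S$ have linearly independent top parts.

Let $\bar e_i(a,s)$ be $e_i(a,s)$ minus its uniform mean. By Lemma 2(b), these functions are linearly independent as $a$ ranges over parent values and $s$ over nonminimal values. The remaining function for each $a$ is minus the sum of the others, and is nonzero. The top part of $f_{S,v}$ is $\prod_{i\in S}\bar e_i(v_{\mathrm{pa}(i)},v_i)$. Configurations that differ at a parent of a member of $S$ therefore give top parts in independent subspaces. Once all those parent values are fixed, only the values of the sinks vary, and their nonminimal values give independent products. This proves the claim.

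For each nonempty connected $C$, choose a family $\mathcal B_C$ of functions of $R_C$ whose top parts form a basis of $T_C$. Include all basic functions when $C$ is intrinsic. For each $U\subseteq V$, form all products with one factor from $\mathcal B_C$ for each district $C$ of $U$. Their top parts form a basis of $T_U$. By triangularity, these products over all $U$ form a basis of the functions on $\mathcal R$.

*Step 2: coordinates.* Use the expectations of the members of the families $\mathcal B_C$ as coordinates. Write $q$ for those belonging to basic functions and $u$ for the others. By independence, the expectation of a basis product is the product of its coordinates.

Say that two coordinates *conflict* if their sets $C$ are not separated. In particular, each coordinate conflicts with itself. Taking expectations then gives a linear bijection from functions on $\mathcal R$ to polynomials in $(q,u)$ whose monomials contain no two conflicting factors.

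The observed distribution is a function of $q$. To see this, suppose that $S$ is intrinsic and that $v$ gives a sink $h$ its smallest value. Then
$$Q_S(v)=Q_{S\setminus\{h\}}(v)-\sum_{s\ne v_h}Q_S(v[s]),$$
where $v[s]$ replaces the entry for $h$. The first term is a product over smaller intrinsic sets, and the others have fewer sinks at their smallest values. By induction, every such $Q_S(v)$ is a polynomial in $q$. So is $Q_V(v)$.

*Step 3: the coordinates fill an open box.* For each nonempty connected $C$, take an orthonormal product basis of $T_C$. List all these functions as $g_k=\prod_{i\in C_k}g_{ki}$. For each $k$, choose a bidirected spanning tree of $C_k$, and attach a uniform sign $\xi_{ke}\in\{-1,1\}$ to each of its edges $e$. All signs are independent.

Given small numbers $t_k$, choose $t_{ki}$ with $\prod_it_{ki}=t_k$ and $|t_{ki}|=|t_k|^{1/|C_k|}$. Conditional on the signs, draw the $R_i$ independently, with density
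$$1+\sum_{k:\,i\in C_k}t_{ki}\,g_{ki}\prod_{e\ni i}\xi_{ke}$$
relative to the uniform distribution. The last product is over edges of the $k$th tree. For small $t$ these densities are positive. Separated sets share no signs, so Assumption 1 holds.

Expand the product of these densities and average over the signs. A term survives only if, for every $k$, each tree edge has both or neither of its endpoints selecting $k$. Since the tree is connected, either all of $C_k$ selects $k$ or none of it does. The joint density is therefore
$$\sum_{\mathcal K}\prod_{k\in\mathcal K}t_kg_k,$$
summed over families $\mathcal K$ whose sets $C_k$ are pairwise disjoint. For $b\in\mathcal B_C$, it follows that
$$E[b]=\sum_{k:\,C_k=C}t_k\langle b,g_k\rangle+\text{a polynomial in }\{t_k:C_k\subsetneq C\}.$$
The Jacobian of $t\mapsto(q,u)$ is block triangular with invertible diagonal blocks. Its image thus contains an open box.

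*Step 4: cancellation.* Let $\Phi$ and $\Psi$ be the polynomials for $\varphi$ and $\psi$. By full support, $\Psi>0$ on the box. Define
$$\Pi(q,u,u')=\Phi(q,u)\Psi(q,u')-\Phi(q,u')\Psi(q,u).$$
Suppose $\Pi$ is the zero polynomial. Then $\Phi/\Psi$ is a rational function of $q$ alone. Write it in lowest terms as $\Phi'(q)/\Psi'(q)$. Unique factorization gives $\Phi=H\Phi'$ and $\Psi=H\Psi'$ for a polynomial $H$.

The total degree of $\Phi$ or $\Psi$ in any conflicting pair of coordinates is at most one, and this degree adds under multiplication. So no monomial of $H$, $\Phi'$, or $\Psi'$ contains conflicting factors. Moreover, no coordinate appearing in $H$ conflicts with one appearing in $\Phi'$ or $\Psi'$.

Let $\chi,\varphi',\psi'$ be the corresponding functions, and let $A$ be the union of the sets whose coordinates appear in $H$. Since $\Phi'$ involves only $q$, the function $\varphi'$ is a combination of observable products. Hence (A2) holds.

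Each pair that does not factor therefore has a nonzero polynomial $\Pi$. We can choose $(q,u)$ and $(q,u')$ in the box so that these finitely many polynomials are all nonzero. The two corresponding distributions prove the lemma. *QED.*

## A.4 Proof of Proposition 3

Let $\varphi=\sum_xw_x\tau_x$ and $\psi=\sum_xw_x$.

*Step 1: extracting the weights.* Fix $d$, $x$, and a configuration $m^*$ of $M$. For $i\in M$, let $a_i$ be the resulting parent values. Choose functions $\eta_i$ that sum to zero, with $\eta_i(m_i^*)=1$ for $i\ne Y$ and $\sum_yy\,\eta_Y(y)=1$. Lemma 2(b) gives functionals with
$$\Lambda_ie_i(a,s)=1_{[a=a_i]}\eta_i(s),\qquad\Lambda_i1=0.$$
Let $\Lambda^{d,x}$ be their tensor product, acting on the coordinates $R_M$.

The variable $D$, every member of $X$, and every member of $M\setminus\{Y\}$ has a child in $M$. By (A1), $\Lambda^{d,x}Y(d',x')$ therefore equals one if $(d',x')=(d,x)$ and zero otherwise. Hence
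$$\Lambda^{d,x}\varphi=(2d-1)w_x.\tag{A3}$$
In particular, $\varphi\ne0$. Since $\theta$ is identified, Lemma 3 gives the factorization (A2). The nonzero function $\psi$ does not depend on $R_M$, so neither does $\chi$. The rest of the proof uses only this fact and $\varphi=\chi\varphi'$.

*Step 2: reduction to the block.* Apply $\Lambda^{d,x}$ to an observable product on $U$. The result is zero unless $U\supseteq M$ and each $i\in M$ is evaluated at $a_i$. In that case, $U\supseteq L$ by Lemma 1, so $B$ lies in a single district $S$ of $U$.

Since $D$ has a child in $B\cap M$, we must have $v^S_D=d$. Likewise, $v^S$ agrees with $x$ at every member of $X$ that has a child in $B\cap M$. If any term of $\varphi'$ survives, then $J\cap A=\emptyset$, so $\chi$ does not depend on $R_J$.

Let $I$ contain the parents of $J$ outside $J$. Let $F$ contain the members of $X\cap(J\cup I)$ with a child in $B\cap M$. From now on, $v$ ranges over configurations of $J\cup I$.

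Fix the response functions outside $J$. By (A3), for each $d\in\{0,1\}$,
$$w_x\in\operatorname{span}\{f_{J,v}:v_D=d,\ v_F=x_F\}.$$
Subtracting the two representations gives a function $c$ of the entries of $v$ outside $F$ such that
$$\sum_{v:\,v_F=x_F}c(v)f_{J,v}=0,\qquad w_x=\sum_{v:\,v_F=x_F}c(v)\,v_D\,f_{J,v}.\tag{A4}$$

*Step 3: every such relation comes from instruments.* Write $c=\sum_Tc_T$ over $T\subseteq(J\cup I)\setminus F$, where $c_T$ depends only on $v_T$ and sums to zero in each of those entries. We claim that $c_T=0$ unless $T$ contains an instrument $Z$ with $J_Z\cap T=\emptyset$.

Suppose $T$ contains no such instrument, and put $T^+=(T\cup F)\cap J$. Every $j\in T\cap I$ has a directed path through $J$ to $T^+$. If $j$ is an instrument, this holds by supposition. Otherwise, $j$ has a path through $B$ to $M$ that avoids $D$. The node just before the path first enters $M$ belongs to $F$. It is not $j$, since $j\notin F$, so it lies in $F\cap J$.

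Let $N$ contain $T^+$ and all members of $J$ with a directed path to $T^+$ inside $J$. Choose functions $g_j$ that sum to zero, as follows:

- for $j\in T$, choose $g_j$ arbitrarily;
- for $j\in F\cap J$, require $g_j(x_j)=1$;
- for $j\in N\setminus T^+$, require $g_j$ to be nowhere zero.

Assign each member of $(T\cap I)\cup(N\setminus T^+)$ to one of its children in $N$.

For $i\in N$, define $h_i(a,s)$ as $g_i(s)$ times one factor for each parent $j$ assigned to $i$. That factor is $g_j(a_j)$ if $j\in T\cap I$, and $1/g_j(a_j)$ if $j\in N\setminus T^+$. For $i\in J\setminus N$, let $h_i=1$.

Each array has a sum over $s$ that does not depend on $a$. The tensor product of the functionals from Lemma 2(b) therefore sends $f_{J,v}$ to
$$\prod_{i\in J}h_i(v_{\mathrm{pa}(i)},v_i)=\prod_{j\in T\cup(F\cap J)}g_j(v_j).$$
Applying it to the first equation of (A4) shows that $c$ is orthogonal to $\prod_{j\in T}g_j$. Since these factors were arbitrary, $c_T=0$. This proves the claim.

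*Step 4: contrasts.* Grouping the nonzero components gives $c=\sum_Zc^Z$ over instruments $Z$, where $c^Z$ does not depend on $v_{J_Z}$ and sums to zero over $v_Z$.

For an instrument, $F$ is disjoint from $J_Z\cup\{Z\}$, and $f_{J\setminus J_Z,v}$ does not depend on the entries in $J_Z\cup\{Z\}$. Also,
$$\sum_{v_{J_Z}}v_Df_{J_Z,v}=D(v_Z,v).$$
The second equation of (A4) becomes
$$w_x=\sum_Z\sum_vf_{J\setminus J_Z,v}\sum_zc^Z(v[z])\,D(z,v),$$
where the middle sum is over the entries outside $F\cup J_Z\cup\{Z\}$. The coefficients in each inner sum add to zero. Hence $w_x$ is a linear combination of the contrasts (3). *QED.*

## A.5 Proof of Proposition 4

Let $w$ be a nonzero, nonnegative combination of contrasts. Each contrast is a linear combination of the functions $f_{J,v}$. So, with the other response functions fixed, $w$ is linear in the indicators $e_i(a,s)$ for any one $i$.

Among the values $r$ of $R_J$ with $w(r)>0$, choose one that minimizes the number of edges $j\to i$ for which $r_i$ actually depends on $j$.

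We first show that each $r_i$ depends on at most one parent. Suppose $r_i$ depends on a set $K$ of at least two parents, and fix the other response functions at $r$. Averaging $w$ over random admissible functions of $K$ gives an affine function $\ell$ of their kernel. By the proof of Lemma 2, $\ell\ge0$ on all monotone kernels.

By minimality, $w$ vanishes when $r_i$ is replaced by an admissible function of at most one member of $K$. The uniform mixture of all such functions has a positive kernel that satisfies every nontrivial dominance inequality strictly. Thus $\ell$ vanishes at an interior point of a set on which it is nonnegative. It follows that $\ell\equiv0$, contradicting $w(r)>0$.

Next, some contrast is nonzero at $r$, say one for the instrument $Z$. Tracing the dependence backward from $D$ gives a path from $Z$ to $D$ through $J_Z$ on which each node after $Z$ depends only on its predecessor.

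Consider any $r'$ that agrees with $r$ outside $J_Z$ and has such a path, not necessarily the same one. Let $\delta(z)$ be the treatment produced along that path. At $r'$, all contrasts for other instruments vanish. Indeed, in a contrast for $Z'\ne Z$, the treatment is determined by the last node of the path outside $J_{Z'}$, which is held fixed. In contrasts for $Z$, we have $D(z,v)=\delta(z)$, and the factor $f_{J\setminus J_Z,v}$ is the same as at $r$. Therefore
$$w(r')=\sum_z\gamma(z)\delta(z),\qquad\sum_z\gamma(z)=0,$$
with $\gamma$ not depending on $r'$. Taking $r'=r$ shows that $\gamma\ne0$.

If $Z$ were not monotone, wiring would produce both $\delta(z)=1_{[z\ge t]}$ and $\delta(z)=1_{[z<t]}$ for every $t$. Nonnegativity of $w$ would then force $\sum_{z\ge t}\gamma(z)=0$ for every $t$, and hence $\gamma=0$. So $Z$ is monotone. *QED.*

## A.6 Proofs of Propositions 1 and 5

**Proof of Proposition 1.** Proposition 2 shows that (ii) implies (i). Suppose (i) holds and $D$ is endogenous. Choose $x$ and response functions outside $J$ for which $w_x$ is not identically zero. Propositions 3 and 4 then give a monotone instrument.

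Suppose (ii) fails. The proof of Proposition 3, together with Proposition 4, shows that no pair $(\varphi,\psi)$ arising from (1) factors. There are finitely many groups and finitely many values of $x$. Lemma 3 therefore gives a single pair of distributions that disagrees on all their average effects.

Finally, suppose (ii) holds and $L$ is connected. Take $v$ and $G$ from Proposition 2, and put $J_Z=\emptyset$ in case (a). Let $K$ contain the parents of $L$ outside $L$, omitting $D$ in case (a) and $Z$ in case (b). Define
$$G'=G\cap\{R_j\text{ is constant and equal to }v_j\text{ for all }j\in K\}.$$
The set $K\cup\big(L\setminus(M\cup J_Z)\big)$ contains $X$ and all parents of $L\setminus(M\cup J_Z)$. Induction in topological order shows that, on $G'$, its members take the values given by $v$. So $Y_1-Y_0=\tau_x$ on $G'$.

Both $\tau_x$ and $1_G$ are functions of $R_L$. By Lemma 1(a), $R_K$ is independent of $R_L$. Hence $E[Y_1-Y_0\mid G']=E[\tau_x\mid G]$, which is identified. *QED.*

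**Proof of Proposition 5.** By Lemma 3, the pair $(1_\Gamma,1)$ factors. Its common factor is constant, so $1_\Gamma$ is a linear combination of observable products.

Fix all response functions except $R_Y$. They determine the realized value $x$ of $X$. The indicator $1_\Gamma$ is affine in the numbers $R_Y(a)$, and it vanishes whenever $R_Y(0,x)=R_Y(1,x)$.

In the partial order given by the edge signs, nothing lies strictly between $(0,x)$ and $(1,x)$. Merging these two points therefore yields another partial order. Its order-preserving functions are exactly the admissible functions with $R_Y(0,x)=R_Y(1,x)$, and they form a rich set by Lemma 2. An affine function that vanishes on all of them must be a multiple of $R_Y(1,x)-R_Y(0,x)$.

Thus $1_\Gamma=w\,(Y_1-Y_0)$ for some function $w$ of $R_{V\setminus\{Y\}}$. Evaluating at an outcome function with effect one shows that $w\in\{0,1\}$.

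Set $w_x=w1_{[X=x]}$. The proof of Proposition 3 applies with $\chi=1$ and shows that these weights are combinations of complier contrasts. Every member of $\Gamma$ is therefore a complier. Since $\Gamma$ is nonempty, Proposition 4 gives a monotone instrument. *QED.*
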